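\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Ent}{\mathscr E}
\newcommand{\Fish}{\mathscr D}
\newcommand{\Met}{\mathscr G}
\newcommand{\Hel}{\mathscr Q}
\newcommand{\Lag}{\mathscr L}
\newcommand{\RCE}{\mathcal{RCE}([0,T])}
\newcommand{\ona}{\overline\nabla}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tr}{\operatorname{tr}}

\title{Quantum Markov semigroups with detailed balance as gradient flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every GNS-symmetric quantum Markov semigroup on a von Neumann algebra with a faithful normal state is the gradient flow of Araki's relative entropy. For each initial state of finite entropy, the orbit of the semigroup is the only curve that satisfies the energy-dissipation inequality. This extends the theorem of Carlen and Maas from matrix algebras to unbounded generators and to algebras of any type. No trace, curvature bound or regularity of the generator is assumed. The proof adapts the \emph{reflecting} continuity equation that Hoeksema, Rossi and Tse introduced for singular jump processes: curves are tested against all observables of finite energy, and the chain rule is obtained from convexity.
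\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many reversible evolutions are determined by an entropy and a cost for moving mass. This is known for diffusions \cite{JKO}, Markov chains \cite{Maas,Mielke} and jump processes \cite{PRST}. Carlen and Maas \cite{CM14,CM17} and Mittnenzweig and Mielke \cite{MM} found that open quantum systems obey the same principle: on a matrix algebra, a Lindblad equation with detailed balance is the gradient flow of the relative entropy.

To our knowledge, it has remained open whether this holds in infinite dimensions. There the generator may be unbounded, as for the damped harmonic oscillator, and the algebra may be of type III, so that states have no density matrices. The closest result is due to Wirth \cite{W18}. He treats semigroups that are symmetric with respect to a \emph{trace}, and proves an evolution variational inequality under regularity assumptions and a gradient estimate of Bakry--\'Emery type. For tracial approximately finite-dimensional algebras see also \cite{Hornshaw}. Without a trace, a first-order calculus was constructed in \cite{W22}, and entropy decay was studied in \cite{GJLL,W25}. Recent work on entropy dissipation in infinite dimensions includes \cite{BRS,CGP}.

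We give an affirmative answer, in the energy-dissipation sense, assuming only detailed balance. Throughout, $M$ is a von Neumann algebra with a faithful normal state $\varphi$, and $(P_t)_{t\ge0}$ is a pointwise weak$^*$ continuous semigroup of normal, unital, completely positive maps on $M$ such that
\begin{equation}\label{DB}\tag{\textsf{DB}}
\varphi(P_t(x)y)=\varphi(xP_t(y))\qquad\text{for all }x,y\in M,\ t\ge0 .
\end{equation}
All states are normal. We write $\rho P_t$ for $\rho\circ P_t$. The driving functional is Araki's relative entropy $\Ent(\rho):=D(\rho\|\varphi)$.

\medskip
\paragraph{\bf Variational formulation for matrix algebras}
Let $M=M_d(\mathbb C)$ and $\varphi=\tr(\sigma\,\cdot)$. By \cite[Thm.~3.1]{CM17}, the generator has the form
\begin{equation}\label{Lindblad}
x\mapsto\sum_j e^{-\omega_j/2}\bigl(V_j^*[x,V_j]+[V_j^*,x]V_j\bigr),\qquad \sigma V_j\sigma^{-1}=e^{-\omega_j}V_j,\quad \tr V_j=0,
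\end{equation}
where the family $\{V_j\}$ is closed under adjoints. Let $L_\rho$ and $R_\rho$ be left and right multiplication by the density matrix of $\rho$, and let $\Lambda(s,t)=(s-t)/(\log s-\log t)$. The Carlen--Maas metric is dual to
\begin{equation}\label{CMmetric}
\Met(\rho,x)=\sum_j\bigl\langle [V_j,x],\Lambda(e^{-\omega_j/2}R_\rho,e^{\omega_j/2}L_\rho)[V_j,x]\bigr\rangle_{\mathrm{HS}},
\end{equation}
and the Fisher information of a faithful state is $\Fish(\rho)=\Met(\rho,\log\rho-\log\sigma)$. If $m(t)$ denotes the speed of a curve of states in this metric, the chain rule shows that
\begin{equation}\label{Lfunctional}
\Lag_t(\rho,m):=\Ent(\rho_t)-\Ent(\rho_0)+\frac12\int_0^t\bigl(m(r)^2+\Fish(\rho_r)\bigr)\dd r
\end{equation}
is nonnegative. The gradient-flow property says that it vanishes exactly along the orbits of the semigroup.

An extension to general $M$ meets three obstacles:
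\begin{itemize}
\item formula \eqref{CMmetric} uses jump operators and density matrices, which need not exist;
\item without a curvature bound, smoothing a curve by $P_t$ gives no control of its speed;
\item the entropy variable $\log\rho-\log\sigma$ is neither bounded nor of bounded gradient.
\end{itemize}

\medskip
\paragraph{\bf Setup and reflecting solutions}
Hoeksema, Rossi and Tse \cite{HRT} faced a similar difficulty for classical jump processes with singular kernels, where convolution is unavailable. They approximate the kernel by bounded ones, and they test the continuity equation against \emph{all} bounded functions of finite energy, calling this the reflecting continuity equation. The entropy variable is then an admissible test function, and convexity of the entropy yields the chain rule. We carry this idea over to von Neumann algebras.

The bounded kernels are replaced by the maps $P_h/h$. With them we define, in Section~\ref{s:setup}, functionals $\Met$ and $\Fish$ that reduce to the ones above on matrix algebras (Proposition~\ref{p:matrix}). The energy of a self-adjoint $x\in M$ is measured by
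\[
\Gamma_h(x):=\frac1{2h}\bigl(P_h(x^2)-xP_h(x)-P_h(x)x+x^2\bigr)\ge0 .
\]
Consider a norm-continuous curve of states $(\rho_t)_{t\in[0,T]}$ and a function $0\le m\in L^2(0,T)$. We write $(\rho,m)\in\RCE$ if, for all $[s,t]\subset[0,T]$ and all $x=x^*\in M$,
\begin{equation}\label{RCE}\tag{\textsf{RCE}}
\sup_h\int_s^t\rho_r(\Gamma_h(x))\dd r<\infty
\quad\Longrightarrow\quad
|\rho_t(x)-\rho_s(x)|\le\int_s^t m(r)\,\Met(\rho_r,x)^{1/2}\dd r .
\end{equation}
Thus $m$ bounds the speed of the curve. We call $(\rho,m)\in\RCE$ a \textsc{Reflecting} solution if $\Ent(\rho_0)<\infty$ and $\Lag_t(\rho,m)=0$ for all $t\in[0,T]$.

\begin{mainthm}[Chain rule]\label{mt:chain}
Let $(\rho,m)\in\RCE$ satisfy $\Ent(\rho_0)<\infty$ and $\int_0^T\Fish(\rho_r)\dd r<\infty$. Then the entropy is finite on $[0,T]$, and
\[
|\Ent(\rho_t)-\Ent(\rho_s)|\le\int_s^t m(r)\,\Fish(\rho_r)^{1/2}\dd r\qquad\text{for all }[s,t]\subset[0,T].
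\]
In particular, $t\mapsto\Lag_t(\rho,m)$ is nonnegative and nondecreasing.
\end{mainthm}

\begin{mainthm}[Existence]\label{mt:exist}
Let $\Ent(\rho_0)<\infty$, and set $\rho_t:=\rho_0P_t$ and $m(t):=\Fish(\rho_t)^{1/2}$. Then $(\rho,m)$ is a \textsc{Reflecting} solution on every interval $[0,T]$. In particular,
\begin{equation}\label{deBruijn}
\Ent(\rho_0)-\Ent(\rho_0P_t)=\int_0^t\Fish(\rho_0P_r)\dd r\qquad\text{for all }t\ge0 .
\end{equation}
\end{mainthm}

\begin{mainthm}[Uniqueness and robustness]\label{mt:unique}
Every $(\rho,m)\in\RCE$ with $\Ent(\rho_0)<\infty$ satisfies
\begin{equation}\label{stability}
\|\rho_t-\rho_0P_t\|^2\le4\,\Lag_t(\rho,m)\qquad\text{for all }t\in[0,T].
\end{equation}
Moreover, the following are equivalent:
\begin{itemize}
\item the energy-dissipation inequality $\Lag_T(\rho,m)\le0$ holds;
\item $(\rho,m)$ is a \textsc{Reflecting} solution;
\item $\rho_t=\rho_0P_t$ for all $t$, and $m(t)^2=\Fish(\rho_t)$ for a.e.\ $t$.
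\end{itemize}
\end{mainthm}

\paragraph{\bf Ingredients of the proof}
The test class, the cut-off, and the use of convexity for both the chain rule and uniqueness come from \cite{HRT}. The uniqueness argument goes back to \cite{Gigli,PRST}, and the entropy gap at the midpoint was used to compare solutions in \cite{Gajewski}. Continuity equations in the form of an inequality appear in \cite{AES,W18}.

Three further steps are needed. First, we replace the two edge measures of a jump process by two quadratic forms on the algebraic tensor product $M\odot M$, built as in \cite{Paschke,CS}. We take their logarithmic mean in the sense of Pusz and Woronowicz \cite{PW}, which requires no trace. Second, we test with the entropy variable of a \emph{time average} of the curve. Such averages are classical for parabolic equations. Here they combine with the concavity of $\Met$, so that the curve need not be dominated by a multiple of $\varphi$. Third, we truncate the entropy variable in the finite algebras of Haagerup's reduction \cite{HJX}. That reduction was applied to GNS-symmetric semigroups in \cite{GJLL}.

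\medskip
\paragraph{\bf Outlook to generalizations}
As in \cite{HRT}, the gradient flow is defined through the dynamical functional \eqref{Lfunctional}. We do not prove that minimizing the action gives a complete distance. We also do not claim an evolution variational inequality, which would encode a curvature bound. Finally, we do not address when it suffices to impose \eqref{RCE} on observables of bounded gradient. For jump processes, the passage from Lipschitz to finite-energy test functions relies on a density property that can fail \cite{HRT}.

\medskip
\paragraph{\bf Plan of the paper}
\underline{Section \ref{s:prelim}} collects facts on quadratic forms and relative entropy. \underline{Section \ref{s:setup}} defines the variational structure and states three propositions about it. \underline{Section \ref{s:gradient}} derives the Main Theorems from them. \underline{Section \ref{s:approx}} introduces the finite algebras and proves the first two propositions. \underline{Section \ref{s:matrix}} recovers the Carlen--Maas structure, and \underline{Section \ref{s:dissipation}} proves the third proposition. The \underline{Appendix} contains the proof of Lemma~\ref{l:forms}.

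\section{Preliminaries on forms and entropy}\label{s:prelim}

\paragraph{\bf List of symbols.}
\begin{center}\small
\begin{tabular}{ll}
$\Lambda_\delta$, $\beta_\delta$, $\beta_*$, $\mathcal C$ & scalar kernels, see \eqref{kernels} and \eqref{classC}\\
$q^\pm_{\rho,h}$, $\one$, $\ona x$ & edge forms, the tensor $1\otimes1$, graph gradient\\
$\Met_{\delta,h}$, $\Met$ & dual metric, with and without cut-off\\
$\Fish^f_h$, $\Fish^f$, $\Hel$, $\Fish$ & functionals of Fisher type\\
$N$, $N_n$, $E$, $\tau_n$ & crossed product, finite subalgebras, expectation, traces
\end{tabular}
\end{center}

\subsection{Scalar kernels}
A \emph{kernel} is a continuous, positively $1$-homogeneous function $f:[0,\infty)^2\to\mathbb R$. For $\delta\in(0,\frac14]$ we set
\begin{equation}\label{kernels}
\frac1{\Lambda_\delta(s,t)}:=\int_\delta^{1-\delta}\frac{\mathrm d\lambda}{\lambda s+(1-\lambda)t},\qquad
\beta_\delta(s,t):=\frac{(s-t)^2}{\Lambda_\delta(s,t)},\qquad
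\beta_*(s,t):=(\sqrt s-\sqrt t)^2 .
\end{equation}
As $\delta\downarrow0$, we have $\Lambda_\delta\downarrow\Lambda$ and $\beta_\delta\uparrow(s-t)(\log s-\log t)$. Let $\mathcal C$ be the class of kernels
\begin{equation}\label{classC}
f=\int_0^1w(\lambda)\,j_\lambda\dd\lambda,\qquad j_\lambda(s,t):=\frac{(s-t)^2}{\lambda s+(1-\lambda)t},
\end{equation}
where $w$ is measurable and $0\le w(\lambda)=w(1-\lambda)\le C\sqrt{\lambda(1-\lambda)}$ for some $C$. The kernel $\beta_\delta$ corresponds to $w=1_{[\delta,1-\delta]}$. The kernel $\beta_*$ corresponds to $w=\frac2\pi\sqrt{\lambda(1-\lambda)}$, because
\[
\int_0^1\frac{\sqrt{\lambda(1-\lambda)}}{\lambda s+(1-\lambda)t}\dd\lambda=\frac{\pi}{2(\sqrt s+\sqrt t)^2}.
\]
With $C_\delta:=\pi/(2\sqrt{\delta(1-\delta)})$ we therefore have
\begin{equation}\label{bounds}
\delta(s+t)\le\Lambda_\delta\le s+t,\qquad \beta_*\le\beta_\delta\le C_\delta\beta_*,\qquad C_\delta\beta_*-\beta_\delta\in\mathcal C .
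\end{equation}

\subsection{Functions of two quadratic forms}
Let $q^+,q^-$ be positive semidefinite sesquilinear forms on a complex vector space $X$, linear in the second variable, and write $q^\pm(\xi)=q^\pm(\xi,\xi)$. Let $\mathcal K$ be the Hilbert space obtained from $(X,q^++q^-)$ by separation and completion. There is an operator $0\le A\le1$ on $\mathcal K$ with $q^+(\xi,\eta)=\langle\xi,A\eta\rangle$. Following \cite{PW}, for a kernel $f$ we define
\[
f(q^+,q^-)(\xi):=\langle\xi,f(A,1-A)\xi\rangle .
\]
This is linear and order preserving in $f$. The variational formulas below are of the kind used in \cite{Uhlmann,Kosaki}.

\begin{lemma}\label{l:forms}
Let $q_\lambda:=\lambda q^++(1-\lambda)q^-$ for $0<\lambda<1$, and let $\xi,\eta\in X$.
\begin{enumerate}
\item $\Lambda_\delta(q^+,q^-)(\xi)$ is the infimum of $\int_\delta^{1-\delta}q_\lambda(\xi_\lambda)\dd\lambda$ over all $X$-valued step functions with $\int_\delta^{1-\delta}\xi_\lambda\dd\lambda=\xi$.
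\item $j_\lambda(q^+,q^-)(\xi)=\sup_{\zeta\in X}\{2\operatorname{Re}(q^+-q^-)(\xi,\zeta)-q_\lambda(\zeta)\}$.
\item $|(q^+-q^-)(\xi,\eta)|^2\le\beta_\delta(q^+,q^-)(\xi)\;\Lambda_\delta(q^+,q^-)(\eta)$.
\item Let $X_1\subset X_2\subset\dots\subset X$ be subspaces with dense union in $\mathcal K$, and let $\xi\in X_1$. Then $f(q^+|_{X_n},q^-|_{X_n})(\xi)\to f(q^+,q^-)(\xi)$ for every kernel $f$.
\end{enumerate}
\end{lemma}

\subsection{Relative entropy}
We use the following properties of Araki's entropy of two states; see \cite[Ch.~5]{OP}.
\begin{enumerate}
\item[(E1)] $D$ is jointly convex and lower semicontinuous, and $D(\psi\|\psi')\ge\frac12\|\psi-\psi'\|^2$.
\item[(E2)] $D(\psi\Phi\|\psi'\Phi)\le D(\psi\|\psi')$ for every normal unital completely positive map $\Phi$.
\item[(E3)] The entropies of the restrictions to an increasing sequence of von Neumann subalgebras with weak$^*$ dense union increase to $D(\psi\|\psi')$.
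\item[(E4)] For $\bar\psi=\frac12(\psi+\psi')$, one has $\Ent(\psi)+\Ent(\psi')=2\Ent(\bar\psi)+D(\psi\|\bar\psi)+D(\psi'\|\bar\psi)$.
\item[(E5)] Let $\psi,\psi'$ have densities $v,u$ with respect to a faithful normal finite trace $\tau$. If $\tau(v\log v)<\infty$ or $\log u$ is bounded, then $D(\psi\|\psi')=\tau(v\log v)-\tau(v\log u)$.
\end{enumerate}
In (E5) we understand $\tau(v\log u)=\lim_{k}\tau(v\,\ell_k(u))\in[-\infty,\infty)$, where
\[
\ell_k(s):=\max\{-k,\min\{\log s,k\}\},\qquad s\ge0,\quad k\in\mathbb N.
\]

\section{Setup for variational structures}\label{s:setup}

Condition \eqref{DB} implies that $\varphi P_t=\varphi$ and that $P_t$ commutes with the modular group $\sigma^\varphi$, see \cite{KFGV}. The orbits $t\mapsto\rho P_t$ are weakly continuous in the predual, hence norm continuous by the semigroup property. To avoid questions of measurability, \emph{the parameter $h$ always ranges over $\{1,\frac12,\frac13,\dots\}$}.

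\subsection{The edge forms and the dual metric}
For a state $\rho$ we define two sesquilinear forms on $M\odot M$ by
\begin{equation}\label{edge}
\begin{aligned}
q^+_{\rho,h}(a\otimes b,a'\otimes b')&:=\tfrac1{2h}\,\rho\bigl(b^*P_h(a^*a')b'\bigr),\\
q^-_{\rho,h}(a\otimes b,a'\otimes b')&:=\tfrac1{2h}\,\rho\bigl(a'P_h(b'b^*)a^*\bigr).
\end{aligned}
\end{equation}
Both are positive, by complete positivity. For a classical transition function $p_h$, they are the $L^2$ forms of the edge measures $\frac1{2h}\rho(\mathrm dx)p_h(x,\mathrm dy)$ and $\frac1{2h}\rho(\mathrm dy)p_h(y,\mathrm dx)$.

Set $\one:=1\otimes1$ and $\ona x:=x\otimes1-1\otimes x$. For $x=x^*$, expanding \eqref{edge} gives
\begin{equation}\label{flux}
q^\pm_{\rho,h}(\ona x)=\rho(\Gamma_h(x)),\qquad
(q^+_{\rho,h}-q^-_{\rho,h})(\one,\ona x)=\frac{\rho P_h(x)-\rho(x)}h .
\end{equation}

\begin{definition}
For a state $\rho$, a self-adjoint $x\in M$ and a kernel $f$, we set
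\begin{gather*}
\Met_{\delta,h}(\rho,x):=\Lambda_\delta(q^+_{\rho,h},q^-_{\rho,h})(\ona x),\qquad
\Fish^f_h(\rho):=f(q^+_{\rho,h},q^-_{\rho,h})(\one),\\
\Met(\rho,x):=\lim_{\delta\downarrow0}\,\liminf_{h\downarrow0}\Met_{\delta,h}(\rho,x)\in[0,\infty],\qquad
\Hel(\rho):=\sup_h\Fish_h^{\beta_*}(\rho).
\end{gather*}
\end{definition}

The limit in $\delta$ is monotone. By \eqref{bounds} and \eqref{flux},
\begin{equation}\label{Gbounds}
2\delta\,\rho(\Gamma_h(x))\le\Met_{\delta,h}(\rho,x)\le2\rho(\Gamma_h(x)).
\end{equation}
By a \emph{mixture} we mean a state $\bar\rho=\int\rho_r\,\nu(\mathrm dr)$, where $r\mapsto\rho_r$ is a norm-continuous curve of states and $\nu$ is a Borel probability measure on its interval of definition.

\begin{lemma}\label{l:jensen}
For every mixture, every $x=x^*$ and every $f\in\mathcal C$,
\[
\int\Met(\rho_r,x)\,\nu(\mathrm dr)\le\Met(\bar\rho,x),\qquad
\Fish_h^f(\bar\rho)\le\int\Fish_h^f(\rho_r)\,\nu(\mathrm dr).
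\]
Moreover, $\Fish^f_h$ and $\Hel$ are lower semicontinuous in norm.
\end{lemma}

\begin{proof}
The forms \eqref{edge} depend linearly and continuously on $\rho$. By Lemma~\ref{l:forms}(1), $\Met_{\delta,h}(\cdot,x)$ is an infimum of continuous linear functionals. It is therefore Borel, and $\int\Met_{\delta,h}(\rho_r,x)\,\nu(\mathrm dr)\le\Met_{\delta,h}(\bar\rho,x)$. Apply Fatou's lemma as $h\downarrow0$, and then let $\delta\downarrow0$.

By Lemma~\ref{l:forms}(2), $\Fish_h^{j_\lambda}$ is a supremum of continuous linear functionals. Integrating in $\lambda$ gives the remaining assertions.
\end{proof}

\subsection{The Fisher information}
The following result is proved in Section~\ref{ss:proofs}.

\begin{prop}\label{p:limit}
We have $\Fish_h^{\beta_*}(\rho)\uparrow\Hel(\rho)$ as $h\downarrow0$. If $\Hel(\rho)<\infty$, then the limit $\Fish^f(\rho):=\lim_{h\downarrow0}\Fish^f_h(\rho)$ exists for every $f\in\mathcal C$.
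\end{prop}

\begin{definition}[Fisher information]
We set $\Fish(\rho):=\sup_\delta\Fish^{\beta_\delta}(\rho)$ if $\Hel(\rho)<\infty$, and $\Fish(\rho):=\infty$ otherwise.
\end{definition}

By \eqref{bounds}, $\Hel\le\Fish$. Each $f\in\mathcal C$ satisfies $\Fish_h^f\le C\Hel$ for some constant $C$. Hence Lemma~\ref{l:jensen} and dominated convergence give, for every mixture,
\begin{equation}\label{jensenD}
\Fish^f(\bar\rho)\le\int\Fish^f(\rho_r)\,\nu(\mathrm dr)\quad\text{if }\int\Hel(\rho_r)\,\nu(\mathrm dr)<\infty,
\qquad
\Fish(\bar\rho)\le\int\Fish(\rho_r)\,\nu(\mathrm dr).
\end{equation}

The next proposition supplies bounded substitutes for the entropy variable. It is also proved in Section~\ref{ss:proofs}.

\begin{prop}\label{p:variables}
For $n,k\in\mathbb N$ there are real functionals $\Ent_{n,k}$ on the states, and self-adjoint elements $x_{n,k}(\rho)\in M$ of norm at most $k$, such that for all states $\rho,\rho'$:
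\begin{enumerate}
\item $\lim_n\lim_k\Ent_{n,k}(\rho)=\Ent(\rho)$;
\item $\Ent_{n,k}(\rho')\ge\Ent_{n,k}(\rho)+(\rho'-\rho)(x_{n,k}(\rho))$;
\item $\Met_{\delta,h}(\rho,x_{n,k}(\rho))\le c_{\delta,k}\,\Fish_h^{\beta_\delta}(\rho)$, with constants $c_{\delta,k}\to1$ as $\delta\downarrow0$.
\end{enumerate}
\end{prop}

Combining (3) with \eqref{bounds} and \eqref{Gbounds}, we obtain for $x=x_{n,k}(\rho)$ that
\begin{equation}\label{admissible}
\Fish(\rho)<\infty\quad\Longrightarrow\quad\sup_h\rho(\Gamma_h(x))<\infty\quad\text{and}\quad\Met(\rho,x)\le\Fish(\rho).
\end{equation}
The last proposition is proved in Section~\ref{s:dissipation}.

\begin{prop}\label{p:dissipation}
If $\Ent(\rho)<\infty$, then $\int_0^T\Fish(\rho P_t)\dd t\le\Ent(\rho)-\Ent(\rho P_T)$ for all $T>0$.
\end{prop}

\section{Gradient system structures}\label{s:gradient}

\subsection{The reflecting continuity equation}
We call $x=x^*$ a \emph{test observable on $[s,t]$} if it satisfies the premise of \eqref{RCE}. In that case $r\mapsto\Met(\rho_r,x)$ is integrable on $[s,t]$, by \eqref{Gbounds} and Fatou's lemma. If $c\varphi\le\rho_r\le C\varphi$ with $c>0$, the test observables are those with $\sup_h\frac1h\varphi(x(x-P_hx))<\infty$. This is the self-adjoint part of the Dirichlet algebra, the counterpart of the space $\mathcal X_2$ in \cite{HRT}.

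Let $(\rho,m)\in\RCE$, and let $x$ be a test observable on $[s,t]$. The Cauchy--Schwarz inequality and Lemma~\ref{l:jensen} give
\begin{equation}\label{integrated}
|\rho_t(x)-\rho_s(x)|^2\le(t-s)\;\Met\Bigl(\frac1{t-s}\int_s^t\rho_r\dd r,\;x\Bigr)\int_s^tm(r)^2\dd r .
\end{equation}

\begin{lemma}\label{l:convex}
Let $(\rho^0,m_0),(\rho^1,m_1)\in\RCE$. Set $\bar\rho:=\frac12(\rho^0+\rho^1)$ and $\bar m:=(\frac12m_0^2+\frac12m_1^2)^{1/2}$. Then $(\bar\rho,\bar m)\in\RCE$.
\end{lemma}

\begin{proof}
Since $\Gamma_h(x)\ge0$, a test observable for $\bar\rho$ is one for both $\rho^0$ and $\rho^1$. By Cauchy--Schwarz and Lemma~\ref{l:jensen},
$\frac12\sum_im_i\,\Met(\rho^i_r,x)^{1/2}\le\bar m\,\Met(\bar\rho_r,x)^{1/2}$ for a.e.\ $r$.
\end{proof}

\subsection{The chain rule}

\begin{proof}[Proof of Main Theorem \ref{mt:chain}]
Fix $n,k$ and write $F=\Ent_{n,k}$. By Proposition~\ref{p:variables}(2), $F$ is $k$-Lipschitz in norm. Let $0\le s<t<T$ and $0<\varepsilon<T-t$. For a function $g$ of time, put $g^\varepsilon(r):=\frac1\varepsilon\int_r^{r+\varepsilon}g$. We abbreviate $I(r):=\Fish(\rho_r)$.

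\smallskip
{\bf\emph{Step 1}: differentiation along the averaged curve.}
The curve $r\mapsto\rho^\varepsilon_r$ is of class $C^1$, with derivative $(\rho_{r+\varepsilon}-\rho_r)/\varepsilon$. Hence $r\mapsto F(\rho_r^\varepsilon)$ is Lipschitz. Set $x_r:=x_{n,k}(\rho_r^\varepsilon)$. By Proposition~\ref{p:variables}(2), the function $r'\mapsto F(\rho^\varepsilon_{r'})-\rho^\varepsilon_{r'}(x_r)$ has a minimum at $r'=r$. Therefore, for a.e.\ $r\in(s,t)$,
\[
\frac{\mathrm d}{\mathrm dr}F(\rho_r^\varepsilon)=\frac{\rho_{r+\varepsilon}(x_r)-\rho_r(x_r)}\varepsilon .
\]

{\bf\emph{Step 2}: the entropy variable is admissible.}
By \eqref{jensenD}, $\Fish(\rho_r^\varepsilon)\le I^\varepsilon(r)<\infty$. Since $\rho\mapsto\rho(\Gamma_h(x_r))$ is linear, \eqref{admissible} shows that $x_r$ is a test observable on $[r,r+\varepsilon]$. It also shows that $\Met(\rho^\varepsilon_r,x_r)\le I^\varepsilon(r)$. Applying \eqref{integrated} on $[r,r+\varepsilon]$ and integrating in $r$, we obtain
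\[
|F(\rho^\varepsilon_t)-F(\rho^\varepsilon_s)|\le\int_s^t\bigl((m^2)^\varepsilon(r)\,I^\varepsilon(r)\bigr)^{1/2}\dd r .
\]

{\bf\emph{Step 3}: passage to the limit.}
As $\varepsilon\downarrow0$, the averages $(m^2)^\varepsilon$ and $I^\varepsilon$ converge in $L^1(s,t)$, so their square roots converge in $L^2(s,t)$. Thus $|F(\rho_t)-F(\rho_s)|\le\int_s^tm\,I^{1/2}$, and by continuity this also holds for $t=T$.

Now let $k\to\infty$ and then $n\to\infty$. The choice $s=0$ shows that $\Ent(\rho_t)<\infty$ for all $t$, and the asserted inequality follows. The statement on $\Lag_t$ is Young's inequality.
\end{proof}

\subsection{Existence and uniqueness of reflecting solutions}

\begin{proof}[Proof of Main Theorem \ref{mt:exist}]
By Proposition~\ref{p:dissipation}, $m\in L^2(0,T)$ and $\Lag_t(\rho,m)\le0$. Once \eqref{RCE} is verified, Main Theorem~\ref{mt:chain} gives $\Lag_t(\rho,m)=0$, which is \eqref{deBruijn}.

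Let $x$ be a test observable on $[s,t]$, and put $g(r):=\rho_r(x)$ for $r\ge0$. Since $\rho_{r+h}=\rho_rP_h$, identity \eqref{flux} and Lemma~\ref{l:forms}(3) yield
\begin{equation}\label{quotient}
\Bigl|\frac{g(r+h)-g(r)}h\Bigr|^2\le\Fish_h^{\beta_\delta}(\rho_r)\,\Met_{\delta,h}(\rho_r,x)\le2C_\delta\,\Hel(\rho_r)\,\rho_r(\Gamma_h(x)).
\end{equation}
Let $U\subset[s,t]$ be a finite union of disjoint intervals $(a_i,b_i)$. Fix $\delta=\frac14$, integrate the square root of \eqref{quotient} over $U$, and let $h\downarrow0$. This gives
\[
\sum_i|g(b_i)-g(a_i)|\le C\Bigl(\int_U\Hel(\rho_r)\dd r\Bigr)^{1/2},
\]
with $C$ independent of $U$. As $\Hel(\rho_\cdot)\le m^2$ is integrable, $g$ is absolutely continuous on $[s,t]$.

For a.e.\ $r$, the derivative $g'(r)$ exists, and both $\Fish(\rho_r)$ and $\liminf_h\rho_r(\Gamma_h(x))$ are finite. At such $r$, take the lower limit as $h\downarrow0$ in the first inequality of \eqref{quotient}, and then let $\delta\downarrow0$. We find $|g'(r)|^2\le\Fish(\rho_r)\Met(\rho_r,x)$, and \eqref{RCE} follows by integration.
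\end{proof}

\begin{proof}[Proof of Main Theorem \ref{mt:unique}]
To prove \eqref{stability} we may assume $\Lag_t(\rho,m)<\infty$ and work on $[0,t]$. Let $(\rho',m')$ be the solution of Main Theorem~\ref{mt:exist} that starts at $\rho_0$. Let $(\bar\rho,\bar m)$ be the midpoint of the two pairs, as in Lemma~\ref{l:convex}. By Main Theorem~\ref{mt:chain}, the convexity of $\Fish$, and $\Lag_t(\rho',m')=0$,
\[
0\le\Lag_t(\bar\rho,\bar m)\le\tfrac12\Lag_t(\rho,m)+\Ent(\bar\rho_t)-\tfrac12\Ent(\rho_t)-\tfrac12\Ent(\rho_t').
\]
By (E4) and (E1), the sum of the last three terms is at most $-\frac18\|\rho_t-\rho_t'\|^2$. This proves \eqref{stability}.

Suppose now that $\Lag_T(\rho,m)\le0$. By Main Theorem~\ref{mt:chain}, $\Lag_t(\rho,m)=0$ for all $t$. Then \eqref{stability} gives $\rho_t=\rho_0P_t$. Moreover,
\[
\frac12\int_0^T\bigl(m(r)-\Fish(\rho_r)^{1/2}\bigr)^2\dd r\le\Lag_T(\rho,m)=0,
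\]
again by Main Theorem~\ref{mt:chain}. So the first property implies the other two. The third implies the second by Main Theorem~\ref{mt:exist}, and the second trivially implies the first.
\end{proof}

\begin{remark}
The lower limit in the definition of $\Met$ is not essential. Replace it by the limit along a free ultrafilter, which makes $\Met(\rho,\cdot)$ a quadratic form on the observables of finite energy, and take \eqref{integrated} as the continuity equation. This can only enlarge the class of pairs $(\rho,m)$. The new $\Met$ is still concave in $\rho$, and \eqref{admissible} still follows from Proposition~\ref{p:variables}(3). Hence Lemma~\ref{l:convex} and the three Main Theorems hold for the larger class, with the same proofs.
\end{remark}

\section{Approximation via finite algebras}\label{s:approx}

\subsection{Setup of the approximation}
Let $G$ be the discrete group of dyadic rationals. The crossed product $N:=M\rtimes_{\sigma^\varphi}G$ is generated by $M$ and a group of unitaries $(U_g)_{g\in G}$ with $U_gxU_g^*=\sigma_g^\varphi(x)$. It carries a faithful normal conditional expectation $E:N\to M$ such that $E(xU_g)=0$ for $x\in M$ and $g\ne0$. Put $\hat\varphi:=\varphi\circ E$. The abelian algebra $Z:=\{U_g\}''$ lies in the centralizer of $\hat\varphi$, and $E(Z)=\mathbb C1$.

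\begin{theorem}[{\cite[Thm.~2.1 and its proof, Thm.~4.1]{HJX}}]
There are self-adjoint $a_n\in Z$ such that the centralizers $N_n$ of the functionals $\hat\varphi(e^{-a_n}\,\cdot)$ form an increasing sequence with weak$^*$ dense union in $N$. Every normal completely positive map on $M$ that commutes with $\sigma^\varphi$ extends uniquely to a normal completely positive $Z$-bimodule map on $N$. The extension commutes with $\sigma^{\hat\varphi}$.
\end{theorem}

The restriction $\tau_n$ of $\hat\varphi(e^{-a_n}\,\cdot)$ to $N_n$ is a faithful normal finite trace, and $a_n\in N_n$. Let $\hat P_t$ be the extension of $P_t$. Checking on the weak$^*$ dense $*$-algebra $N^0:=\operatorname{span}\{xU_g\}$, one sees that $(\hat P_t)$ is a semigroup, that $E\hat P_t=P_tE$, and that $\hat P_t$ satisfies \eqref{DB} for $\hat\varphi$. In the same way, $(\hat P_t)$ is a weakly continuous semigroup of contractions on the GNS space of $\hat\varphi$.

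Since $\hat P_t$ is $Z$-bimodular, it commutes with the modular group $e^{-isa_n}\sigma_s^{\hat\varphi}(\cdot)e^{isa_n}$ of $\hat\varphi(e^{-a_n}\,\cdot)$. So it preserves $N_n$. For $X,Y\in N_n$,
\[
\tau_n(\hat P_t(X)Y)=\hat\varphi\bigl(\hat P_t(e^{-a_n}X)Y\bigr)=\tau_n(X\hat P_t(Y)).
\]
Thus $(\hat P_t)$ acts on $L^2(N_n,\tau_n)$ as a continuous semigroup of self-adjoint contractions.

For a state $\rho$ on $M$, let $\rho_{(n)}$ be the restriction of $\rho\circ E$ to $N_n$, and let $u\in L^1(N_n,\tau_n)$ be its density. The density of $\varphi_{(n)}$ is $e^{a_n}$, and $E(a_n)=c_n1$ for a real number $c_n$. By (E2), applied to $E$ and to the inclusion, $D(\rho E\|\varphi E)=\Ent(\rho)$. So (E3) and (E5) give
\begin{equation}\label{En}
\Ent_n(\rho):=D(\rho_{(n)}\|\varphi_{(n)})=\tau_n(u\log u)-c_n\ \uparrow\ \Ent(\rho)\qquad\text{as }n\to\infty .
\end{equation}
We write $\Met_{\delta,h}(\rho_{(n)},\cdot)$ and $\Fish_h^f(\rho_{(n)})$ for the functionals built from $\hat P_h$ on $N_n\odot N_n$.

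\subsection{Comparison with the finite algebras}
In $N_n$ the functionals reduce to classical integrals.

\begin{lemma}\label{l:tracial}
There is a finite symmetric measure $\mu_h$ on $[0,\infty)^2$ with
\begin{equation}\label{mu}
\mu_h(B\times B')=\tfrac1{2h}\,\tau_n\bigl(1_B(u)\hat P_h(1_{B'}(u))\bigr)
\end{equation}
for Borel sets $B,B'$. For every kernel $f$ and every bounded real Borel function $\ell$,
\[
\Fish_h^f(\rho_{(n)})=\int f\dd\mu_h,\qquad
\Met_{\delta,h}(\rho_{(n)},\ell(u))=\int\Lambda_\delta(s,t)\bigl(\ell(s)-\ell(t)\bigr)^2\dd\mu_h .
\]
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the Hilbert space obtained from $N_n\odot N_n$ with the inner product
\[
\langle a\otimes b,a'\otimes b'\rangle=\tfrac1{2h}\tau_n\bigl(\hat P_h(a^*a')b'b^*\bigr).
\]
Left multiplication on the first factor and right multiplication on the second define commuting normal representations of $N_n$ and of its opposite algebra. Through them, $u$ determines strongly commuting positive self-adjoint operators $L$ and $R$. By the trace property and the symmetry of $\hat P_h$,
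\[
q^+(\xi)=\|R^{1/2}\xi\|^2,\qquad q^-(\xi)=\|L^{1/2}\xi\|^2\qquad(\xi\in N_n\odot N_n).
\]
This is immediate for bounded $u$, and follows for general $u$ by monotone convergence.

Hence $\xi\mapsto(L+R)^{1/2}\xi$ identifies the space $\mathcal K$ of Section~\ref{s:prelim} with a closed subspace of $\mathcal H$. This subspace is invariant under the spectral projections of $L$ and $R$, because $N_n\odot N_n$ is. It is therefore invariant under $R(L+R)^{-1}$, set equal to zero on $\ker(L+R)$, and $A$ is the restriction of that operator. By homogeneity, $f(q^+,q^-)(\xi)$ is the integral of $f$ against the joint spectral measure of $(R,L)$ at $\xi$.

Let $\mu_h$ be this measure for $\xi=\one$. It satisfies \eqref{mu}, and so it is symmetric. The formula for $\Met_{\delta,h}$ follows from $\ona\ell(u)=(\ell(L)-\ell(R))\one$.
\end{proof}

\begin{lemma}\label{l:transfer}
Let $\rho$ be a state on $M$.
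\begin{enumerate}
\item $\Fish_h^f(\rho_{(n)})\to\Fish_h^f(\rho)$ as $n\to\infty$, for every kernel $f$.
\item $\Fish_h^{\beta_\delta}(\rho_{(n)})\le\Fish_h^{\beta_\delta}(\rho)$.
\item $\Met_{\delta,h}(\rho,E(X))\le\Met_{\delta,h}(\rho_{(n)},X)$ for all $X=X^*\in N_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\hat q^\pm$ be the forms \eqref{edge} on $N\odot N$ associated with $\rho\circ E$ and $\hat P_h$, with Hilbert space $\hat{\mathcal K}$ and operator $\hat A$. They restrict to the forms $q^\pm$ of $\rho$ on $M\odot M$, and to those of $\rho_{(n)}$ on $N_n\odot N_n$.

\smallskip
\paragraph{\bf Claim 1:} \emph{The subspaces $N^0\odot N^0$ and $\bigcup_nN_n\odot N_n$ are dense in $\hat{\mathcal K}$.}

Let $a_i\to a$ and $b_i\to b$ be bounded nets that converge in the strong$^*$ topology. By normality, $\hat q^+((a_i-a)\otimes b)\to0$. Also,
\[
\hat q^+(a_i\otimes(b_i-b))\le\tfrac1{2h}\|a_i\|^2\,(\rho\circ E)\bigl((b_i-b)^*(b_i-b)\bigr)\to0 .
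\]
The same argument applies to $\hat q^-$ with the roles of the factors exchanged. So $a_i\otimes b_i\to a\otimes b$ in $\hat{\mathcal K}$, and the claim follows from Kaplansky's density theorem.

\smallskip
\paragraph{\bf Claim 2:} \emph{Let $\Pi$ be the orthogonal projection onto the closure $\mathcal K$ of $M\odot M$. Then $\mathcal K$ reduces $\hat A$, the restriction of $\hat A$ to $\mathcal K$ is $A$, and $\Pi\ona X=\ona E(X)$ for all $X\in N$.}

Let $\xi=xU_g\otimes U_{g'}y$ with $x,y\in M$. By bimodularity, for $a,b\in M$,
\begin{align*}
\hat q^+(a\otimes b,\xi)&=\tfrac1{2h}\,\rho\bigl(b^*P_h(a^*x)E(U_{g+g'})y\bigr),\\
\hat q^-(a\otimes b,\xi)&=\tfrac1{2h}\,\rho\bigl(xE(U_{g+g'})P_h(yb^*)a^*\bigr).
\end{align*}
Adding the two identities, we see that $\Pi\xi=x\otimes y$ if $g+g'=0$, and $\Pi\xi=0$ otherwise. The first identity then reads $\Pi\hat A\xi=A\Pi\xi$. Such vectors $\xi$ span $N^0\odot N^0$, so $\Pi\hat A=A\Pi$ by Claim 1. This proves the assertions on $\hat A$. The formula for $\Pi\xi$ gives $\Pi\ona X=\ona E(X)$ on $N^0$, and this extends to $N$ by the continuity shown in Claim 1.

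\smallskip
By Claim 2,
\[
\Fish_h^f(\rho)=f(\hat q^+,\hat q^-)(\one),\qquad
\Met_{\delta,h}(\rho,E(X))\le\Lambda_\delta(\hat q^+,\hat q^-)(\ona X).
\]
Assertion (1) now follows from Claim 1 and Lemma~\ref{l:forms}(4). Restricting the forms to $N_n\odot N_n$ decreases the supremum in Lemma~\ref{l:forms}(2) and increases the infimum in Lemma~\ref{l:forms}(1). This gives (2) and (3).
\end{proof}

\subsection{Proofs of Propositions \ref{p:limit} and \ref{p:variables}}\label{ss:proofs}

\begin{proof}[Proof of Proposition \ref{p:limit}]
We use the kernels
\[
f_\omega(s,t):=|s^{1/2+i\omega}-t^{1/2+i\omega}|^2,\qquad\omega\in\mathbb R,
\]
which also appear in Fuglede's study of homogeneous Hilbertian metrics \cite{Fuglede}. Note that $f_0=\beta_*$. With $z=u^{1/2+i\omega}\in L^2(N_n,\tau_n)$, Lemma~\ref{l:tracial} gives
\[
\Fish_h^{f_\omega}(\rho_{(n)})=\tfrac1h\langle z,(1-\hat P_h)z\rangle .
\]
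By the spectral theorem, this increases as $h$ decreases. By Lemma~\ref{l:transfer}(1), so does $\Fish_h^{f_\omega}(\rho)$. The case $\omega=0$ is the first assertion.

Assume $\Hel(\rho)<\infty$. In the variable $y=\log(s/t)$,
\[
\frac{f_\omega}{\beta_*}=1+\frac{1-\cos\omega y}{\cosh(y/2)-1},
\]
and this extends to an even continuous function on $[-\infty,\infty]$. In particular it is bounded, so $\Fish^{f_\omega}_h(\rho)$ has a finite limit.

These functions span a dense subspace of the even continuous functions on $[-\infty,\infty]$. Indeed, let $\gamma$ be an even finite signed measure that annihilates all of them. The choice $\omega=0$ shows that $\gamma$ has total mass zero. Differentiating twice in $\omega$ gives
\[
\int_{\mathbb R}\cos(\omega y)\,\frac{y^2}{\cosh(y/2)-1}\,\gamma(\mathrm dy)=0\qquad\text{for all }\omega .
\]
The weight is bounded and strictly positive on $\mathbb R$, with value $8$ at the origin. By uniqueness of Fourier transforms, $\gamma$ vanishes on $\mathbb R$. Being even and of total mass zero, it also vanishes at $\pm\infty$.

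For $f\in\mathcal C$, the quotient
\[
\frac f{\beta_*}=(\sqrt s+\sqrt t)^2\int_0^1\frac{w(\lambda)}{\lambda s+(1-\lambda)t}\dd\lambda
\]
is an even continuous function of $y\in[-\infty,\infty]$, by dominated convergence. Given $\varepsilon>0$, there is thus a finite linear combination $\tilde f$ of the $f_\omega$ with $|f-\tilde f|\le\varepsilon\beta_*$. Then $|\Fish_h^f(\rho)-\Fish_h^{\tilde f}(\rho)|\le\varepsilon\Hel(\rho)$ for all $h$, and so $\Fish^f_h(\rho)$ converges.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:variables}]
Let $\phi_k(s):=\int_1^s(1+\ell_k(r))\dd r$. These functions are convex, Lipschitz and bounded below, and they increase to $s\log s$. With $u$ the density of $\rho_{(n)}$, define
\[
\Ent_{n,k}(\rho):=\tau_n(\phi_k(u))-c_n,\qquad x_{n,k}(\rho):=E(\ell_k(u)).
\]

$\vartriangleright(1)$ This follows from monotone convergence and \eqref{En}.

$\vartriangleright(2)$ Let $u'$ be the density of $\rho'_{(n)}$. Integrate $\phi_k(t)\ge\phi_k(s)+\phi_k'(s)(t-s)$ against the positive measure $B\times B'\mapsto\tau_n(1_B(u)1_{B'}(u'))$. Since $\tau_n(u')=\tau_n(u)$, this yields
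\[
\Ent_{n,k}(\rho')-\Ent_{n,k}(\rho)\ge\tau_n\bigl((u'-u)\ell_k(u)\bigr)=(\rho'-\rho)(x_{n,k}(\rho)).
\]

$\vartriangleright(3)$ For $s\ne t$, evaluating the integral in \eqref{kernels} gives
\[
\frac{|s-t|}{\Lambda_\delta(s,t)}=\theta_\delta\bigl(|\log(s/t)|\bigr),\qquad
\theta_\delta(y):=\log\frac{(1-\delta)e^y+\delta}{\delta e^y+1-\delta}.
\]
We have $\theta_\delta(0)=0$ and
\[
\theta_\delta'(y)=\frac{1-2\delta}{\delta^2+(1-\delta)^2+2\delta(1-\delta)\cosh y}.
\]
So $\theta_\delta$ is increasing and concave on $[0,\infty)$. Put $c_{\delta,k}:=(2k/\theta_\delta(2k))^2$, which tends to $1$ as $\delta\downarrow0$. Then
\[
|\ell_k(s)-\ell_k(t)|\le\min\{|\log(s/t)|,2k\}\le c_{\delta,k}^{1/2}\,\frac{|s-t|}{\Lambda_\delta(s,t)},
\]
that is, $\Lambda_\delta(s,t)(\ell_k(s)-\ell_k(t))^2\le c_{\delta,k}\,\beta_\delta(s,t)$. By Lemmas~\ref{l:tracial} and \ref{l:transfer},
\[
\Met_{\delta,h}(\rho,x_{n,k}(\rho))\le\Met_{\delta,h}(\rho_{(n)},\ell_k(u))\le c_{\delta,k}\Fish_h^{\beta_\delta}(\rho_{(n)})\le c_{\delta,k}\Fish_h^{\beta_\delta}(\rho).\qedhere
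\]
\end{proof}

\section{An application to matrix algebras}\label{s:matrix}

We check that the structure of Section~\ref{s:setup} extends the one in \cite{CM17}.

\begin{prop}\label{p:matrix}
Let $M=M_d(\mathbb C)$, with generator \eqref{Lindblad}. Then $\Met$ is given by \eqref{CMmetric}, and $\Fish(\rho)=\Met(\rho,\log\rho-\log\sigma)$ for every faithful state $\rho$.
\end{prop}

\begin{proof}
Choose a basis $(K_\alpha)$ of $M$ that is closed under adjoints, with $K_0=1$, the other elements traceless, and $\sigma K_\alpha\sigma^{-1}=e^{-\nu_\alpha}K_\alpha$. Write $K_\alpha^*=K_{\alpha'}$. There is a unique positive semidefinite matrix $c=c(h)$ with
\[
P_h(x)=\sum_{\alpha,\gamma}c_{\alpha\gamma}K_\alpha^*xK_\gamma .
\]
Condition \eqref{DB} reads $c_{\gamma'\alpha'}=e^{\nu_\alpha}c_{\alpha\gamma}$. As $c$ is Hermitian, this forces $c_{\alpha\gamma}=0$ unless $\nu_\alpha=\nu_\gamma$.

For $\xi=\sum_ia_i\otimes b_i$ put $\xi_\alpha:=\sum_ia_iK_\alpha b_i$. The map $\xi\mapsto(\xi_\alpha)_\alpha$ is a bijection onto $M^{d^2}$, and \eqref{edge} becomes
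\[
q^+(\xi)=\frac1{2h}\sum c_{\alpha\gamma}\langle\xi_\alpha,R_\rho\xi_\gamma\rangle_{\mathrm{HS}},\qquad
q^-(\xi)=\frac1{2h}\sum c_{\alpha\gamma}\langle\xi_\alpha,e^{\nu_\alpha}L_\rho\xi_\gamma\rangle_{\mathrm{HS}} .
\]
The two forms are represented by commuting operators. By homogeneity,
\[
f(q^+,q^-)(\xi)=\frac1{2h}\sum c_{\alpha\gamma}\langle\xi_\alpha,f(R_\rho,e^{\nu_\alpha}L_\rho)\xi_\gamma\rangle_{\mathrm{HS}} .
\]
For $\xi=\ona x$ we have $\xi_\alpha=[x,K_\alpha]$, so the terms with $\alpha=0$ or $\gamma=0$ vanish. They also vanish for $\xi=\one$ and $f=\beta_\delta$, because $(R_\rho-L_\rho)1=0$.

Write $V_j=\sum_{\alpha\ne0}v_{j\alpha}K_\alpha$. By \eqref{Lindblad},
\[
\frac{c_{\alpha\gamma}(h)}{2h}\to\sum_je^{-\omega_j/2}\,\overline{v_{j\alpha}}\,v_{j\gamma}\qquad\text{for }\alpha,\gamma\ne0 .
\]
Let $h\downarrow0$ and then $\delta\downarrow0$. We obtain \eqref{CMmetric} and, with $S_j=e^{-\omega_j/2}R_\rho$ and $T_j=e^{\omega_j/2}L_\rho$,
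\[
\Fish(\rho)=\sum_j\bigl\langle V_j,(S_j-T_j)(\log S_j-\log T_j)V_j\bigr\rangle_{\mathrm{HS}} .
\]
It remains to observe that $[V_j,\log\rho-\log\sigma]=(\log S_j-\log T_j)V_j$.
\end{proof}

In this case every self-adjoint matrix is a test observable. Thus \eqref{RCE} says that the curve is absolutely continuous, with Carlen--Maas speed at most $m$, and Main Theorem~\ref{mt:unique} is the energy-dissipation form of their theorem.

\section{Proof of Proposition \ref{p:dissipation}}\label{s:dissipation}

We first compare $\Fish_h^{\beta_\delta}$ with the entropy lost in one step of length $h$. The error in this comparison is negligible along orbits that have been smoothed in time. We then remove the smoothing.

\medskip
\paragraph{\bf Claim 1:} \emph{If $\Ent(\psi)<\infty$, then}
\begin{equation}\label{onestep}
h\,\Fish_h^{\beta_\delta}(\psi)\le\Ent(\psi)-\Ent(\psi P_h)+D(\psi P_h\|\psi).
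\end{equation}
Let $u$ and $v$ be the densities of $\psi_{(n)}$ and $(\psi P_h)_{(n)}=\psi_{(n)}\hat P_h$. By Lemma~\ref{l:tracial}, monotone convergence and \eqref{mu},
\[
h\,\Fish_h^{\beta_\delta}(\psi_{(n)})\le\lim_{k\to\infty}h\int(s-t)\bigl(\ell_k(s)-\ell_k(t)\bigr)\dd\mu_h=\lim_{k\to\infty}\tau_n\bigl((u-v)\ell_k(u)\bigr).
\]
By (E5) and \eqref{En}, the last limit equals
\[
\Ent_n(\psi)-\Ent_n(\psi P_h)+D\bigl((\psi P_h)_{(n)}\|\psi_{(n)}\bigr).
\]
By (E2), the third term is at most $D(\psi P_h\|\psi)$. Letting $n\to\infty$ and using Lemma~\ref{l:transfer}(1), we obtain \eqref{onestep}.

\medskip
Now let $\rho_t:=\rho P_t$. For $\alpha>0$, consider the probability density $\chi(r):=\alpha^2re^{-\alpha r}1_{\{r>0\}}$ and set
\[
\rho_t^\alpha:=\int_0^\infty\chi(r)\rho_{t+r}\dd r=\rho^\alpha_0P_t .
\]
By (E1) and (E2), the function $t\mapsto\Ent(\rho_t^\alpha)$ is nonincreasing and takes values in $[0,\Ent(\rho)]$. Also, $\rho_t^\alpha\to\rho_t$ in norm as $\alpha\to\infty$, for every $t$.

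\medskip
\paragraph{\bf Claim 2:} \emph{For all $T>0$,}
\begin{equation}\label{smoothed}
\int_0^T\Fish(\rho^\alpha_t)\dd t\le\Ent(\rho)-\Ent(\rho_T^\alpha).
\end{equation}
The map $x\mapsto(\rho_{t+r}(x))_{r>0}$ from $M$ to $L^\infty(0,\infty)$ is normal, unital and completely positive. Its preadjoint sends the densities $\chi(\cdot-h)$ and $\chi$ to $\rho^\alpha_{t+h}$ and $\rho^\alpha_t$. By (E2),
\[
D(\rho^\alpha_{t+h}\|\rho_t^\alpha)\le\int_0^\infty\chi(r)\log\frac{\chi(r)}{\chi(r+h)}\dd r
=\alpha h-\int_0^\infty\chi(r)\log\Bigl(1+\frac hr\Bigr)\dd r .
\]
The right-hand side is $o(h)$, by monotone convergence and $\int_0^\infty\chi(r)r^{-1}\dd r=\alpha$.

Apply \eqref{onestep} to $\psi=\rho_t^\alpha$, divide by $h$, and let $h\downarrow0$. At every point of differentiability of the monotone function $t\mapsto\Ent(\rho^\alpha_t)$, we find $\Hel(\rho_t^\alpha)<\infty$ and
\[
\Fish(\rho_t^\alpha)\le-\frac{\mathrm d}{\mathrm dt}\Ent(\rho_t^\alpha).
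\]
Integrating gives \eqref{smoothed}.

\medskip
\paragraph{\bf Conclusion of the proof.}
Recall that $\Hel$ is lower semicontinuous and $\Hel\le\Fish$. By Fatou's lemma,
\begin{equation}\label{FatouQ}
\int_0^T\Hel(\rho_t)\dd t\le\liminf_{\alpha\to\infty}\int_0^T\Hel(\rho_t^\alpha)\dd t\le\Ent(\rho).
\end{equation}
In particular, $\Hel(\rho_\cdot)\in L^1(0,\infty)$.

Fix $\delta$ and put $f:=C_\delta\beta_*-\beta_\delta$, which lies in $\mathcal C$ by \eqref{bounds}. Then $\Fish^f(\rho_\cdot)\in L^1(0,\infty)$ as well. By \eqref{jensenD} and the continuity of translations in $L^1$,
\begin{equation}\label{upperf}
\limsup_{\alpha\to\infty}\int_0^T\Fish^f(\rho_t^\alpha)\dd t
\le\lim_{\alpha\to\infty}\int_0^T\!\!\int_0^\infty\chi(r)\,\Fish^f(\rho_{t+r})\dd r\dd t=\int_0^T\Fish^f(\rho_t)\dd t .
\end{equation}
Wherever $\Hel$ is finite, $\Fish^{\beta_\delta}=C_\delta\Hel-\Fish^f$. Combining \eqref{FatouQ} and \eqref{upperf} with \eqref{smoothed} and the lower semicontinuity of $\Ent$, we arrive at
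\[
\int_0^T\Fish^{\beta_\delta}(\rho_t)\dd t\le\liminf_{\alpha\to\infty}\int_0^T\Fish^{\beta_\delta}(\rho_t^\alpha)\dd t\le\Ent(\rho)-\Ent(\rho_T).
\]
The proposition follows by monotone convergence as $\delta\downarrow0$. \qed

\appendix

\section{Proof of Lemma \ref{l:forms}}

The form $q_\lambda$ is represented by the invertible operator $A_\lambda:=\lambda A+(1-\lambda)(1-A)$, and $q^+-q^-$ is represented by $2A-1$. Put
\[
B:=\Lambda_\delta(A,1-A)=\Bigl(\int_\delta^{1-\delta}A_\lambda^{-1}\dd\lambda\Bigr)^{-1}.
\]

\emph{(1)} The function $\xi^0_\lambda:=A_\lambda^{-1}B\xi$ has integral $\xi$ over $(\delta,1-\delta)$. For any square-integrable $\mathcal K$-valued function $\xi_\lambda$ with the same integral, expanding the square gives
\[
\int_\delta^{1-\delta}\langle\xi_\lambda,A_\lambda\xi_\lambda\rangle\dd\lambda=\langle\xi,B\xi\rangle+\int_\delta^{1-\delta}\|A_\lambda^{1/2}(\xi_\lambda-\xi^0_\lambda)\|^2\dd\lambda .
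\]
Approximate $\xi^0$ in $L^2$ by $X$-valued step functions. Their integrals converge to $\xi$ in $\mathcal K$, so the constraint is restored by adding constants in $X$ that tend to zero.

\emph{(2)} Completing the square, the supremum over $\zeta\in\mathcal K$ equals $\langle\xi,(2A-1)^2A_\lambda^{-1}\xi\rangle$. By density it is the same over $X$.

\emph{(3)} Apply the Cauchy--Schwarz inequality to $\langle B^{-1/2}(2A-1)\xi,B^{1/2}\eta\rangle$.

\emph{(4)} Let $\Pi_n$ be the projection onto the closure of $X_n$. The operator associated with the restricted forms is the compression $\Pi_nA\Pi_n$. These compressions are uniformly bounded and converge strongly to $A$. Hence so do their images under any continuous function. \qed

\end{document}
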